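\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exm}{Example}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}

\title[Descent set method]
{Descent set method for the Yangian characters
of the $sl_n$ vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kirillov, Kuniba and Nakanishi
on the vertex model of the vector representation of
$U_q(\widehat{sl}_n)$. The theorem expands the level 1 characters of
$\widehat{sl}_n$ in skew Schur functions of border strips, and identifies
these functions with the characters of irreducible modules of the Yangian
$Y(sl_n)$ with prescribed Drinfel'd polynomials. We obtain the modules
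from one tensor product of vector representations, which has an
eigenbasis labeled by words. The words with a given descent set span a
subquotient, and only one of them can label a highest weight vector.
Neither the theory of tame modules nor the path realization of the affine
characters is used.
\end{abstract}

\maketitle

\section{Introduction}

The corner transfer matrix method expresses an affine Lie algebra
character as a sum over the spin configurations of a vertex model
\cite{DJKMO}. Collecting the configurations with the same local energies
gives the spectral decomposition, introduced for $sl_2$ in \cite{ANOT}.

In \cite{KKN} Kirillov, Kuniba and Nakanishi determined this
decomposition for the vector representation of $U_q(\widehat{sl}_n)$.
Their main theorem has two halves. The first (Theorem 5.5 there) says
that the character of each piece is the skew Schur function of a border
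strip, and gives a determinant for it and two expansions of the level 1
characters. The second (Theorem 6.5 there) says that this function is the
character of an irreducible $Y(sl_n)$-module with explicit Drinfel'd
polynomials. For decompositions of the level 1 modules themselves, see
\cite{BS,Takemura,Uglov}.

The second half is the deeper one. In \cite{KKN} it is read off from the
theory of tame modules \cite{Cherednik,NT}, where the Yangian acts on
multiplicity spaces for $gl_N\subset gl_{N+n}$ and the action is analyzed
in a Gelfand-Zetlin basis. We know of two other routes. One constructs
irreducible affine Hecke algebra modules of skew shape \cite{Ram}, or
their degenerate versions, and needs the theorem that the Drinfel'd
functor sends irreducible modules to irreducible modules or to zero
\cite{Arakawa}. The other is the criterion of Mukhin and Young \cite{MY}
for quantum affine algebras. It rests on the $q$-characters of the simple
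and the Weyl modules of $U_q(\widehat{sl}_2)$, the restriction theory of
\cite{FM}, and the combinatorics of non-overlapping paths. All three
routes treat arbitrary skew diagrams.

In this paper we show that for border strips linear algebra is enough.
Take $N$ vector representations at consecutive spectral parameters. On
their tensor product the commuting generators of $Y(sl_n)$ are triangular
in the basis of words, and their joint spectrum is simple. The key
observation is that the submodule of tensors antisymmetric in the places
$p,p+1$ is spanned by the eigenvectors whose words increase at $p$. One
sees this from the leading terms, without computing any eigenvector.
Intersections and sums of these submodules then give a module for each
descent set, that is, for each border strip. It is irreducible because
only one of its words has the eigenvalues of a highest weight vector. We
never compute the action of a raising or a lowering operator.

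We have not seen this argument in the literature, but its ingredients are
known. The triangularity goes back to Knight \cite{Knight} (see also
\cite{NT}), and the antisymmetric submodule is the simplest case of
fusion \cite{KRS}. Both are reproved below. Deducing irreducibility from
the uniqueness of a dominant eigenvalue is standard for $q$-characters
\cite{FR,FM}, and in this respect \cite{MY} is the closest earlier work.
For the first half we claim no new idea. We keep the dictionary of
\cite{KKN} between configurations and tableaux, and the passage to the
limit from finite chains in \cite[section 7]{KKN} and \cite{BS}. The
comparison of recursions in \cite[Appendix A]{KKN} is replaced by
MacMahon's sorting argument \cite{MacMahon}.

We quote only the Frenkel-Kac character formula (Theorem \ref{thm:FK})
and the basic facts by which the Drinfel'd generators and polynomials are
defined (Proposition \ref{prop:basic}). None of them involves paths or
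skew diagrams.

The paper is arranged as follows. In section 2 we set up the spectral
decomposition. In section 3 border strips are translated into descent
sets. In sections 4 and 5 the two halves of the main theorem are proved.
Section 6 contains concluding remarks. In Appendix A we give the sorting
argument.

\section{Spin configurations and spectral decomposition}

Fix $n\geq2$. Let $\epsilon_1,\dots,\epsilon_n$ be the weights of the
vector representation of $sl_n$, so that $\sum_a\epsilon_a=0$ and
$(\epsilon_a,\epsilon_b)=\delta_{ab}-1/n$. Let $Q$ be the root lattice
and $\overline\Lambda_k=\epsilon_1+\cdots+\epsilon_k$. We put
$x_a=e^{\epsilon_a}$, so $x_1\cdots x_n=1$, and
$(q)_m=\prod_{j=1}^m(1-q^j)$.

\begin{thm}[Frenkel-Kac formula {\cite[\S12.13]{Kac}}]\label{thm:FK}
For $0\leq k\leq n-1$, the normalized character of the level 1 integrable
$\widehat{sl}_n$-module $\mathcal L(\Lambda_k)$ is
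\begin{equation}\label{eq:FK}
\ch\mathcal L(\Lambda_k)=\frac{q^{-(n-1)/24}}{(q)_\infty^{n-1}}
\sum_{\gamma\in\overline\Lambda_k+Q}q^{|\gamma|^2/2}e^\gamma .
\end{equation}
\end{thm}

A \emph{word} is a finite sequence $w=(w_1,\dots,w_N)$ of letters from
$\{1,\dots,n\}$, and $x^w=x_{w_1}\cdots x_{w_N}$. A \emph{spin
configuration} is an infinite sequence $\vec s=w\,(1,\dots,n)^\infty$. If
$N\equiv k \pmod n$ with $0\leq k<n$, then $\vec s$ agrees with
$\vec s^{\,(k)}=(1,\dots,k)(1,\dots,n)^\infty$ after the $N$th place, and
its weight is defined by
\[
\wt(\vec s)=\overline\Lambda_k+
\sum_{p\geq1}\bigl(\epsilon_{s_p}-\epsilon_{s^{(k)}_p}\bigr).
\]
The first $N$ letters of $\vec s^{\,(k)}$ have total weight
$\overline\Lambda_k$, so $e^{\wt(\vec s)}=x^w$.

The \emph{local energy} $H(a,b)$ is $0$ for $a<b$ and $1$ for $a\geq b$.
The \emph{spectrum} $\mathrm{Sp}$ is the set of the sequences
$\vec h=(H(s_p,s_{p+1}))_{p\geq1}$ arising from spin configurations. Let
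$\mathcal S_{\vec h}$ be the set of the configurations which give
$\vec h$, and let
\[
\chi_{\vec h}=\sum_{\vec s\in\mathcal S_{\vec h}}e^{\wt(\vec s)}.
\]
The 1's of $\vec h$ mark the ends of the maximal strictly increasing runs
of $\vec s$. The lengths of these runs are uniquely written as
$m_1,\dots,m_r,n,n,\dots$ with $1\leq m_i\leq n$ and $m_r<n$, where $r=0$
is allowed. We then write $\vec h=[m_1,\dots,m_r]$.

\section{Border strips and descent sets}

A \emph{semi-standard tableau} of a skew diagram $\lambda/\mu$ is a
filling by $1,\dots,n$ which increases weakly along the rows and strictly
down the columns. The \emph{skew Schur function} $s_{\lambda/\mu}(x)$ is
the sum of the monomials of these tableaux. The $j$th column of
$\lambda/\mu$ occupies the rows $\mu'_j+1,\dots,\lambda'_j$, where the
prime denotes the conjugate partition. The diagram has \emph{rank} $n$ if
no column has more than $n$ boxes.

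For positive integers $m_1,\dots,m_r$ with sum $N$, the \emph{border
strip} $\kappa=\langle m_1,\dots,m_r\rangle$ is the connected skew
diagram without a $2\times2$ block whose columns, from right to left,
have these lengths. We put $|\kappa|=N$ and
\begin{gather*}
D(\kappa)=\{m_1,\ m_1+m_2,\ \dots,\ m_1+\cdots+m_{r-1}\},\\
t(\kappa)=\sum_{p\in D(\kappa)}p=\sum_{i=1}^{r-1}(r-i)m_i .
\end{gather*}
Number the boxes $1,\dots,N$ along the strip, starting from the upper
right end. Box $p+1$ is to the left of box $p$ if $p\in D(\kappa)$, and
below it otherwise.

The \emph{descent set} of a word is $D(w)=\{p\mid w_p\geq w_{p+1}\}$;
note that equal neighbors count as a descent. Let $\mathcal W(\kappa)$ be
the set of the words of length $N$ with $D(w)=D(\kappa)$. A filling of
$\kappa$, read in the above order, is semi-standard exactly when it
belongs to $\mathcal W(\kappa)$. Hence
\begin{equation}\label{eq:words}
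s_\kappa(x)=\sum_{w\in\mathcal W(\kappa)}x^w .
\end{equation}
Every word lies in $\mathcal W(\kappa)$ for exactly one strip $\kappa$,
and this strip has rank $n$. Conversely, if $\kappa$ has rank $n$, then
$\mathcal W(\kappa)$ contains
\[
w(\kappa):=(1,\dots,m_1)(1,\dots,m_2)\cdots(1,\dots,m_r).
\]

The \emph{complement} of a diagram $\kappa=\lambda/\mu$ of rank $n$ is
$\kappa^c=\tilde\mu/\lambda$, where
$\tilde\mu'=(\mu'_j+n)_{1\leq j\leq\lambda_1}$. It satisfies the
following classical duality.

\begin{lem}\label{lem:complement}
$s_{\kappa^c}(x_1,\dots,x_n)=s_\kappa(x_n^{-1},\dots,x_1^{-1})$.
\end{lem}

\begin{proof}
A filling of $\kappa$ with strictly increasing columns is given by the
sets $C_j$ of the entries of its columns. It is semi-standard if and only
if, for each $a=0,\dots,n$, the boxes with entries $\leq a$ form a Young
diagram together with $\mu$. This means that
$\nu_j(a)=\mu'_j+|C_j\cap[1,a]|$ decreases weakly in $j$. Fill the $j$th
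column of $\kappa^c$ with $\{n+1-c\mid 1\leq c\leq n,\ c\notin C_j\}$.
The corresponding numbers for this filling are
\[
\lambda'_j+a-|C_j\cap[n-a+1,n]|=a+\nu_j(n-a).
\]
So we have a bijection of semi-standard tableaux. As $x_1\cdots x_n=1$,
it acts on monomials by $x_c\mapsto x_{n+1-c}^{-1}$.
\end{proof}

\section{Decomposition of the level 1 characters}

We use MacMahon's formula for the major index in the following form. It
is proved in Appendix A.

\begin{prop}\label{prop:macmahon}
Put $t(w)=\sum_{p\in D(w)}p$. Then
\begin{equation}\label{eq:macmahon}
\sum_{w\in\{1,\dots,n\}^N}q^{t(w)}x^w
=(q)_N\sum_{\substack{l_1+\cdots+l_n=N\\ l_a\geq0}}\
\prod_{a=1}^n\frac{q^{l_a(l_a-1)/2}\,x_a^{l_a}}{(q)_{l_a}} .
\end{equation}
\end{prop}

Let $BS$ be the set of the border strips $\langle m_1,\dots,m_r\rangle$
of rank $n$ with $m_r<n$, including the empty one, and put
\[
\Delta(\kappa)=\frac{|\kappa|(n-|\kappa|)}{2n}+t(\kappa).
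\]
Let $e_m$ be the $m$th elementary symmetric polynomial of
$x_1,\dots,x_n$, which is $0$ for $m>n$. We can now prove the first half
of the main theorem of \cite{KKN}.

\begin{thm}\label{thm:first}
Let $\vec h=[m_1,\dots,m_r]\in\mathrm{Sp}$ and
$\kappa(\vec h)=\langle m_1,\dots,m_r\rangle$.

\noindent{\rm(i)} $\chi_{\vec h}=s_{\kappa(\vec h)}$.

\noindent{\rm(ii)} We have
\[
s_{\kappa(\vec h)}=
\begin{vmatrix}
e_{m_r}&e_{m_r+m_{r-1}}&\cdots&e_{m_r+\cdots+m_1}\\
1&e_{m_{r-1}}&\cdots&e_{m_{r-1}+\cdots+m_1}\\
&\ddots&\ddots&\vdots\\
0&&1&e_{m_1}
\end{vmatrix}.
\]

\noindent{\rm(iii)} For $0\leq k\leq n-1$,
\begin{subequations}
\begin{align}
\ch\mathcal L(\Lambda_k)
&=q^{-(n-1)/24}
\sum_{\substack{\kappa\in BS\\|\kappa|\equiv k\bmod n}}
q^{\Delta(\kappa)}s_\kappa(x)\label{eq:a}\\
&=q^{-(n-1)/24}
\sum_{\substack{\kappa\in BS\\|\kappa|\equiv n-k\bmod n}}
q^{\Delta(\kappa)}s_{\kappa^c}(x).\label{eq:b}
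\end{align}
\end{subequations}
\end{thm}

\begin{proof}
(i) The only increasing run of length $n$ is $(1,\dots,n)$, and there is
a descent in front of it whichever letter precedes. Therefore
$\mathcal S_{\vec h}$ consists of the sequences $w\,(1,\dots,n)^\infty$
with $w\in\mathcal W(\kappa(\vec h))$. Now apply \eqref{eq:words}.

(ii) We allow arbitrary positive $m_i$. For $r\leq1$ the formula is
clear. For $r\geq2$, append a strictly increasing word of length $m_r$ to
a word in $\mathcal W(\langle m_1,\dots,m_{r-1}\rangle)$. The junction is
either a descent or not, so
\[
s_{\langle m_1,\dots,m_r\rangle}
=e_{m_r}s_{\langle m_1,\dots,m_{r-1}\rangle}
-s_{\langle m_1,\dots,m_{r-2},m_{r-1}+m_r\rangle}.
\]
Expansion along the first column gives the same recursion for the
determinant.

(iii) Attach a column of length $n$ at the left end of a strip $\kappa$.
As in (i), $s_\kappa$ does not change. Neither does $\Delta(\kappa)$,
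whose first term decreases by $|\kappa|$ while the second increases by
$|\kappa|$. Let $N\equiv k\pmod n$, and let $F_N$ be the part of the sum
in \eqref{eq:a} with $|\kappa|\leq N$. Padding its strips with such
columns produces each strip of rank $n$ and size $N$ exactly once. By
\eqref{eq:words} and \eqref{eq:macmahon},
\[
F_N=q^{N(n-N)/2n}\sum_{w\in\{1,\dots,n\}^N}q^{t(w)}x^w
=\sum_{\substack{l_1+\cdots+l_n=N\\ l_a\geq0}}
\frac{(q)_N}{(q)_{l_1}\cdots(q)_{l_n}}\,q^{|\gamma|^2/2}e^\gamma,
\]
where $\gamma=\sum_al_a\epsilon_a$, so that
$|\gamma|^2=\sum_al_a^2-N^2/n$. The integer vectors $(l_a)$ with sum $N$
correspond bijectively to the $\gamma\in\overline\Lambda_k+Q$. For a
fixed $\gamma$, replacing $N$ by $N+n$ adds 1 to every $l_a$. Hence the
coefficient of $e^\gamma$ in $F_N$ tends $q$-adically to
$q^{|\gamma|^2/2}/(q)_\infty^{n-1}$, and \eqref{eq:FK} gives
\eqref{eq:a}.

The isometry $\epsilon_a\mapsto-\epsilon_{n+1-a}$ maps
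$\overline\Lambda_{n-k}+Q$ onto $\overline\Lambda_k+Q$. By \eqref{eq:FK}
it sends $\ch\mathcal L(\Lambda_{n-k})$ to $\ch\mathcal L(\Lambda_k)$,
where $\Lambda_n=\Lambda_0$. By Lemma \ref{lem:complement} it sends
$s_\kappa$ to $s_{\kappa^c}$. Thus \eqref{eq:a} for $n-k$ gives
\eqref{eq:b}.
\end{proof}

\section{Irreducible Yangian modules}

Let $V=\mathbb C^n$, with basis $v_1,\dots,v_n$ and matrix units
$E_{ab}$. Let $\sigma$ be the flip of $V\otimes V$ and $L(y)=1-\sigma/y$.
We also regard $L(y)$ as the $n\times n$ matrix whose $(a,b)$ entry is
the operator $\delta_{ab}-E_{ba}/y$ on $V$. The Yangian $Y(gl_n)$ is
generated by the coefficients of an $n\times n$ matrix
$T(u)=1+O(u^{-1})$, subject to
$L(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)L(u-v)$. For $Y(sl_n)$ we use the
Drinfel'd generators, normalized as in \cite{Drinfeld} and \cite{KKN},
and write
\[
h_i(u)=1+\sum_{k\geq0}h_{ik}u^{-k-1},\qquad
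x_i^\pm(u)=\sum_{k\geq0}x^\pm_{ik}u^{-k-1}\qquad(1\leq i<n).
\]
The $h_{ik}$ commute with each other, and $x_{i0}^\pm,h_{i0}$ are the
Chevalley generators of $sl_n$.

A matrix series $X=1+O(u^{-1})$ over any unital algebra has a unique
Gauss decomposition $X=X^-X^0X^+$ over that algebra, with $X^-$ lower
unitriangular, $X^0$ diagonal and $X^+$ upper unitriangular.

\begin{prop}[{\cite{Drinfeld}; see \cite[sections 2 and 5]{BK} and
\cite[chapters 1 and 3]{Molev}}]\label{prop:basic}
\mbox{}

\noindent{\rm(i)} For $z_1,\dots,z_N\in\mathbb C$, the assignment
$T(u)\mapsto L_1(u+z_1)\cdots L_N(u+z_N)$ makes $V^{\otimes N}$ a
$Y(gl_n)$-module. Here the entries of $L_p$ act on the $p$th factor.

\noindent{\rm(ii)} There is an embedding $Y(sl_n)\subset Y(gl_n)$ given,
with $u_i=u-(i-1)/2$, by
\begin{gather*}
h_i(u)=T^0_{ii}(u_i)^{-1}\,T^0_{i+1,i+1}(u_i),\\
x^+_i(u)=T^-_{i+1,i}(u_i),\qquad x^-_i(u)=T^+_{i,i+1}(u_i).
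\end{gather*}

\noindent{\rm(iii)} A finite-dimensional irreducible $Y(sl_n)$-module
contains a vector $v\neq0$, unique up to a scalar, which is killed by all
$x^+_{ik}$. It satisfies $h_i(u)v=\bigl(P_i(u+1)/P_i(u)\bigr)v$ for monic
polynomials $P_1,\dots,P_{n-1}$. These Drinfel'd polynomials determine
the module.
\end{prop}

Fix $z\in\mathbb C$, and let $W=V^{\otimes N}$ be the module in (i) with
$z_p=z+p$. It has the basis $v_w=v_{w_1}\otimes\cdots\otimes v_{w_N}$,
which we order lexicographically. For a word $w$ and $1\leq i<n$, define
the rational function
\begin{equation}\label{eq:R}
R_i^w(u)=\prod_{p:\,w_p=i}y_{ip}\prod_{p:\,w_p=i+1}y_{i,p-1}^{-1},
\qquad y_{ip}=u+z+p-\frac{i-1}2 .
\end{equation}

\begin{lem}\label{lem:triangular}
We have
\[
h_i(u)v_w=\frac{R_i^w(u+1)}{R_i^w(u)}\,v_w
+(\text{a combination of the $v_{w'}$ with $w'>w$}).
\]
\end{lem}

\begin{proof}
For $L=L(y)$, the factors $L^-$ and $L^+$ have the same entries as $L$
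below and above the diagonal, respectively, and $L^0$ has the entries
\[
\ell_a(y)=1-\frac{E_{aa}}y-\sum_{c<a}\frac{E_{cc}}{y^2}.
\]
Indeed, $E_{ca}\ell_c=E_{ca}$ and $\ell_cE_{ac}=E_{ac}$ for $c<a$. So in
$\sum_cL^-_{ac}\ell_cL^+_{cb}$ each term with $c<\min(a,b)$ is
$\delta_{ab}E_{cc}/y^2$, and the term $c=\min(a,b)$ is $\ell_a$ if $a=b$
and $-E_{ba}/y$ otherwise. The sum is $L_{ab}$.

Now write $T=LS$ on $W$, where $L=L_1(u+z_1)$ and $S$ is the product of
the other factors. Let $\mathcal B$ be the algebra of the operators on
$W$ which never decrease the first letter of a word. Deleting the matrix
elements which increase it is an algebra homomorphism
$\pi:\mathcal B\to\mathcal B$. The matrices $L^0,L^+,S^-,S^0$ have their
coefficients in $\mathcal B$. We have $\pi(L^+)=1$, and $\pi$ fixes the
other three. The outer factors in $T=L^-(L^0L^+S^-S^0)S^+$ do not affect
the diagonal Gauss factor. Hence $T^0=(L^0L^+S^-S^0)^0$ has its
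coefficients in $\mathcal B$, and
\[
\pi(T^0)=(L^0S^-S^0)^0=L^0S^0,
\]
since $L^0S^-(L^0)^{-1}$ is lower unitriangular. By induction on $N$, the
operator $T^0_{aa}(u)$ is triangular for the lexicographic order, with
diagonal part $\ell_a(u+z_1)\otimes\cdots\otimes\ell_a(u+z_N)$.

Finally, $\ell_i(y)^{-1}\ell_{i+1}(y)$ multiplies $v_i$ by $(y+1)/y$,
multiplies $v_{i+1}$ by $(y-1)/y$, and fixes the other $v_a$. In the
$p$th factor of $h_i(u)$ we have $y=y_{ip}$ and $y-1=y_{i,p-1}$, which
gives the lemma.
\end{proof}

\begin{lem}\label{lem:dominant}
{\rm(i)} The functions $R_1^w,\dots,R_{n-1}^w$ determine the word $w$ of
length $N$.

\noindent{\rm(ii)} For $w\in\mathcal W(\kappa)$, they are all polynomials
if and only if $w=w(\kappa)$. In that case $R_i^w=\prod_py_{ip}$, where
$p$ runs over the bottom boxes of the columns of length $i$ in $\kappa$.
\end{lem}

\begin{proof}
Put $w_0=w_{N+1}=0$. For $0\leq p\leq N$, the exponent of $y_{ip}$ in
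$R_i^w$ is
\begin{equation}\label{eq:exponent}
\delta_{w_p,\,i}-\delta_{w_{p+1},\,i+1}.
\end{equation}
Once $w_p$ is known, these exponents tell whether $w_{p+1}$ is
$2,\dots,n$ or none of them. Starting from $p=0$, we get (i).

The exponents are all non-negative if and only if every letter $a\geq2$
is immediately preceded by $a-1$. This says that $w$ is a concatenation
of blocks $(1,\dots,m)$. Such a word has its descents exactly between the
blocks, so the only one in $\mathcal W(\kappa)$ is $w(\kappa)$. For this
word \eqref{eq:exponent} is 1 if a block of length $i$ ends at $p$, and 0
otherwise.
\end{proof}

A periodic rational function is constant, so a quotient $R$ of monic
polynomials is determined by $R(u+1)/R(u)$. By Lemmas
\ref{lem:triangular} and \ref{lem:dominant}(i), some finite linear
combination $X$ of the $h_{ik}$ is therefore triangular on $W$ with
distinct diagonal entries. It has a basis of eigenvectors
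\begin{equation}\label{eq:xi}
\xi_w=v_w+(\text{a combination of the $v_{w'}$ with $w'>w$}).
\end{equation}
Since the $h_{ik}$ commute with $X$,
\begin{equation}\label{eq:eigen}
h_i(u)\,\xi_w=\frac{R_i^w(u+1)}{R_i^w(u)}\,\xi_w .
\end{equation}
The coefficient of $u^{-1}$ shows that $\xi_w$ has the $sl_n$-weight
$\sum_p\epsilon_{w_p}$. Every submodule of $W$ is stable under $X$, and
so is spanned by the $\xi_w$ which it contains.

For $1\leq p<N$, let $U_p=\ker(1+\sigma_{p,p+1})$ be the space of the
tensors antisymmetric in the places $p$ and $p+1$. The next proposition
is where the local energy enters the representation theory.

\begin{prop}\label{prop:key}
The space $U_p$ is a submodule of $W$, and it is spanned by the $\xi_w$
with $w_p<w_{p+1}$.
\end{prop}

\begin{proof}
Label by $0$ the copy of $V$ which carries the matrix indices, so that
$L_p(y)=1-\sigma_{0p}/y$. From
$\sigma_{0p}\sigma_{0,p+1}=\sigma_{0,p+1}\sigma_{p,p+1}$ we get
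\[
L_p(y)L_{p+1}(y+1)=1-\frac{\sigma_{0p}+\sigma_{0,p+1}}y
+\frac{\sigma_{0,p+1}(1+\sigma_{p,p+1})}{y(y+1)} .
\]
The last term vanishes on $V\otimes U_p$. The other terms, and the other
factors of $T(u)$, commute with $\sigma_{p,p+1}$. Thus $U_p$ is a
submodule, and it is spanned by some of the $\xi_w$.

Suppose $\xi_w\in U_p$, and let $w'$ be $w$ with the letters in the
places $p,p+1$ exchanged. The coefficient of $v_{w'}$ in $\xi_w$ is $-1$.
By \eqref{eq:xi} we have $w'>w$, that is, $w_p<w_{p+1}$. The number of
the words with this property is $\binom n2n^{N-2}=\dim U_p$, so all of
them occur.
\end{proof}

We arrive at the second half of the main theorem of \cite{KKN}.

\begin{thm}\label{thm:second}
Let $\vec h\in\mathrm{Sp}$ and $\kappa(\vec h)=\lambda/\mu$. For every
$b\in\mathbb C$, the function $\chi_{\vec h}=s_{\kappa(\vec h)}$ is the
$sl_n$-character of the irreducible $Y(sl_n)$-module with the Drinfel'd
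polynomials
\begin{equation}\label{eq:drinfeld}
P_i(u)=\prod_{j:\ \lambda'_j-\mu'_j=i}
\Bigl(u+\frac{\lambda'_j+\mu'_j}2-j+\frac12+b\Bigr),
\qquad 1\leq i<n.
\end{equation}
\end{thm}

\begin{proof}
Put $\kappa=\kappa(\vec h)$ and $N=|\kappa|$. For $N=0$ the module is the
trivial one, so let $N\geq1$. Let box $p$ of $\kappa$ lie in row $\rho_p$
and column $j_p$. A step down or to the left increases $\rho_p-j_p$ by 1,
so we can choose $z$ with $z+p=\rho_p-j_p+b$ for all $p$. Define
\begin{equation}\label{eq:module}
M(\kappa)=A/(A\cap B),\qquad
A=\bigcap_{p\notin D(\kappa)}U_p,\qquad
B=\sum_{p\in D(\kappa)}U_p ,
\end{equation}
where $1\leq p<N$, and an empty intersection is $W$. By Proposition
\ref{prop:key}, $M(\kappa)$ is a module, and the images of the $\xi_w$
with $w\in\mathcal W(\kappa)$ form a basis of it. So it is non-zero, and
its character is $s_\kappa$ by \eqref{eq:words}.

A composition series of $M(\kappa)$ distributes these basis vectors among
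the composition factors. The highest weight vector of a factor is an
eigenvector of $X$, hence a multiple of the image of one $\xi_w$. By
\eqref{eq:eigen} and Proposition \ref{prop:basic}(iii), the $R_i^w$ are
the Drinfel'd polynomials of that factor. Lemma \ref{lem:dominant}(ii)
then forces $w=w(\kappa)$. Therefore there is only one factor:
$M(\kappa)$ is irreducible, and $P_i=R_i^{w(\kappa)}$.

If column $j$ has length $i=\lambda'_j-\mu'_j$, its bottom box $p$ lies
in row $\lambda'_j$, and
\[
y_{ip}=u+\lambda'_j-j+b-\frac{\lambda'_j-\mu'_j-1}2
=u+\frac{\lambda'_j+\mu'_j}2-j+\frac12+b .
\]
With Lemma \ref{lem:dominant}(ii), this is \eqref{eq:drinfeld}.
\end{proof}

\begin{exm}
Let $n=2$ and $\kappa=\langle1,2,1\rangle$, and write $y_p=y_{1p}$. The
set $\mathcal W(\kappa)$ has four words:
\[
\begin{array}{c|cccc}
w&1121&2121&1122&2122\\ \hline
R_1^w&y_1y_4&y_4/y_0&y_1/y_3&1/(y_0y_3)
\end{array}
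\]
Only the first gives a polynomial. Thus $M(\kappa)$ is irreducible over
$Y(sl_2)$, while over $sl_2$ it is the sum of a triplet and a singlet.
\end{exm}

\begin{rem}
The $U_p$ are $Y(gl_n)$-submodules, so $M(\kappa)$ is an irreducible
$Y(gl_n)$-module as well. As a vector space, \eqref{eq:module} is the
image of the exterior powers attached to the columns in the symmetric
powers attached to the rows. This is the Schur module of \cite{ABW}.
Realizing Yangian modules of skew shape in tensor products of vector
representations goes back to \cite{Cherednik}.
\end{rem}

\section{Conclusion}

Both halves of the theorem come from classifying the words of length $N$
by their descent sets. Weighted by $q^{t(w)}$, the words give the level 1
characters in the limit $N\to\infty$. As labels of the eigenvectors
$\xi_w$, they give the Yangian modules, because $H(w_p,w_{p+1})=0$ holds
exactly when $\xi_w\in U_p$.

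The proof of Theorem \ref{thm:second} does not use the condition $m_r<n$.
For fixed $z$ and $N$, the modules $M(\kappa)$ of all the strips of rank
$n$ and size $N$ have disjoint spectra, and their dimensions add up to
$n^N$. They are therefore the composition factors of $W$, each occurring
once. This is the Yangian counterpart of Zelevinsky's description of a
product of distinct cuspidal representations
\cite[section 2]{Zelevinsky}.

The method uses that a border strip meets each diagonal at most once, so
that the parameters $z_p$ are distinct. For a diagram containing a
$2\times2$ block the spectrum of the tensor product is no longer simple,
and we make no claim about that case, which the theorem does not require.

\appendix
\section{A proof of Proposition \ref{prop:macmahon}}

Let $G$ be the generating function of the $N$-element subsets of
$\mathbb Z_{\geq0}\times\{1,\dots,n\}$, where a pair $(d,a)$ has the
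weight $q^dx_a$. We compute $G$ in two ways.

First, list a subset as $(d_1,w_1),\dots,(d_N,w_N)$ by decreasing $d$,
and by increasing letter when the $d$'s are equal. The lists which arise
are exactly those for which the integers
\[
g_p=d_p-d_{p+1}-H(w_p,w_{p+1})\quad(p<N),\qquad g_N=d_N
\]
are non-negative. So the word $w$ and the numbers $g_p\geq0$ can be
chosen freely, and $\sum_pd_p=t(w)+\sum_pp\,g_p$. Hence
\[
G=\frac1{(q)_N}\sum_{w\in\{1,\dots,n\}^N}q^{t(w)}x^w .
\]

Second, split a subset according to the letter. By the one-letter case of
the formula just proved, the subsets which consist of $l$ pairs with the
letter $a$ have the generating function $q^{l(l-1)/2}x_a^l/(q)_l$.
Multiplying over $a$ and summing over $l_1+\cdots+l_n=N$, we find that
$(q)_NG$ is the right hand side of \eqref{eq:macmahon}. \qed

\end{document}
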